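\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\title{Graphs have $(0.8+o(1))\Delta$-peaceful $(\Delta+1)$-colorings, but not always $0.645\Delta$-peaceful ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A proper coloring of a graph is $p$-peaceful if every vertex $v$ has at most $p$ neighbors that share their color with another neighbor of $v$. Let $f(\Delta)$ be the least $p$ such that every graph of maximum degree $\Delta$ has a $p$-peaceful $(\Delta+1)$-coloring. Liu and Reed proved that $(1-1/e-o(1))\Delta\le f(\Delta)\le\frac{8000}{8001}\Delta$ for large $\Delta$, and that $p=(1-1/e+o(1))\Delta$ can be achieved when all codegrees are at most $\sqrt{\Delta}/\log^8\Delta$. They asked whether the codegree condition can be dropped. We show that it can be relaxed to $o(\Delta)$ but cannot be dropped, and that $0.645\Delta<f(\Delta)\le(0.8+o(1))\Delta$ for large $\Delta$. Our upper bound also proves a conjecture of Chuet, Dai, Ouyang and Pirot on $h$-conflict-free colorings of graphs with large minimum degree, with $\Delta+1$ colors in place of the conjectured $\Delta+O(h)$.
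\end{abstract}
\maketitle

\section{Introduction}

Given a coloring of a graph $G$, a {\em unique color} of a vertex $v$ is a color used on exactly one neighbor of $v$. A proper coloring is {\em $h$-conflict-free} if every vertex $v$ has at least $\min\{h,d(v)\}$ unique colors, and $\chi^h_{\rm pcf}(G)$ denotes the least number of colors in such a coloring. A proper coloring is {\em $p$-peaceful} if every vertex $v$ has at least $d(v)-p$ unique colors. For a $\Delta$-regular graph, the two notions agree when $h+p=\Delta$.

The case $h=1$ was introduced by Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak~\cite{FLRS23}. It strengthens odd coloring, in which some color must be used an odd number of times on each nonempty neighborhood. Caro, Petru\v{s}evski and \v{S}krekovski~\cite{CPS23} conjectured that $\chi^1_{\rm pcf}(G)\le\Delta+1$ for connected graphs of maximum degree $\Delta\ge3$. Liu and Reed~\cite{LR25} obtained the bound $(1+o(1))\Delta$, and Chuet, Dai, Ouyang and Pirot~\cite{CDOP25} obtained $\Delta+O(\log\Delta)$. Larger values of $h$ were first considered by Cho, Choi, Kwon and Park~\cite{CCKP25}.

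Liu and Reed~\cite{LR24} introduced peaceful colorings to measure how many unique colors can be guaranteed with only $\Delta+1$ colors. Let $f(\Delta)$ be the least $p$ such that every graph of maximum degree $\Delta$ has a $p$-peaceful $(\Delta+1)$-coloring. If colors are assigned at random, with no regard to properness, then a vertex of degree $\Delta$ has about $\Delta/e$ unique colors. Liu and Reed showed that one cannot always do better, and that a linear number can always be achieved: for large $\Delta$,
\[
(1-1/e-o(1))\Delta\le f(\Delta)\le\tfrac{8000}{8001}\Delta.
\]
The {\em codegree} of two vertices is the number of their common neighbors. The lower bound comes from graphs with codegrees at most $\log^2\Delta$. In the same paper, it is matched by an upper bound for all graphs with codegrees at most $\sqrt\Delta/\log^8\Delta$, and Liu and Reed asked whether this restriction is needed.

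\begin{question}[\cite{LR24}]\label{question}
Does every graph of maximum degree $\Delta$ have a $(1-1/e+o(1))\Delta$-peaceful $(\Delta+1)$-coloring?
\end{question}

The bound $f(\Delta)\le\frac{8000}{8001}\Delta$ only constrains vertices whose degree is very close to $\Delta$. For graphs with smaller minimum degree $\delta$, the known results use additional colors. Kamyczura and Przyby{\l}o~\cite{KP24} proved that $\chi^h_{\rm pcf}(G)\le\Delta+30h\Delta/\delta$ if $\Delta$ is large and $20\log\Delta\le h\le\delta/75$. Chuet, Dai, Ouyang and Pirot~\cite{CDOP25} proved that $\chi^h_{\rm pcf}(G)\le\Delta+O(\sqrt{h\Delta})$ if $20\log\Delta\le h\le\delta/100$. In view of a result on odd colorings in~\cite{DOP24}, they made the following conjecture.

\begin{conjecture}[\cite{CDOP25}]\label{conj}
There are constants $c_1,c_2>0$ such that $\chi^h_{\rm pcf}(G)\le\Delta+O(h)$ whenever $c_1\log\Delta\le h\le c_2\delta$.
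\end{conjecture}

We settle both problems. Since $1-1/e<0.633$, our first theorem shows that the answer to Question~\ref{question} is negative in general. It also shows that the answer is positive as soon as the codegrees are $o(\Delta)$.

\begin{theorem}\label{answer}
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $\zeta>0$ such that, for all sufficiently large $\Delta$, every graph with maximum degree $\Delta$ and codegrees at most $\zeta\Delta$ has a $(1-1/e+\eps)\Delta$-peaceful $(\Delta+1)$-coloring.
\item For all sufficiently large $\Delta$, there is a triangle-free graph with maximum degree $\Delta$ that has no $0.645\Delta$-peaceful $(\Delta+1)$-coloring.
\end{enumerate}
\end{theorem}

Our second theorem applies to all graphs and to list coloring.

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $C$ with the following property. Let $G$ be a graph with maximum degree $\Delta\ge2$, and give each vertex a list of $\Delta+1$ colors. Then $G$ has a proper coloring from these lists in which every vertex of degree $d\ge C\log\Delta$ has at least
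\[
\Big(\frac{2\Delta-d}{2\Delta+3d}-\eps\Big)d\ \ge\ \Big(\frac15-\eps\Big)d
\]
unique colors.
\end{theorem}

The next statement is immediate from the two theorems.

\begin{corollary}\label{cor}
For large $\Delta$ we have $0.645\Delta<f(\Delta)\le(0.8+o(1))\Delta$. Moreover, with $\eps$ and $C$ as in Theorem~\ref{main}, if $\delta\ge C\log\Delta$ and $1\le h\le(\frac15-\eps)\delta$, then $\chi^h_{\rm pcf}(G)\le\Delta+1$.
\end{corollary}

Taking $\eps=1/30$ proves Conjecture~\ref{conj} with $c_1=C/6$ and $c_2=1/6$. The complete graph shows that $\Delta+1$ cannot be lowered. We do not determine the asymptotic value of $f(\Delta)/\Delta$.

Our starting point is the treatment of {\em easy} vertices by Liu, Wang and Yu~\cite{LWY22} in their work on odd colorings of 1-planar graphs. They observe that a vertex need not avoid the color of a neighbor that can be colored again later. In their Lemma~2.8, an uncolored vertex takes the color of a neighbor, and that neighbor is recolored instead. With $\Delta+1$ colors, every vertex can be properly colored later, so we treat {\em every} neighbor in this way. An uncolored vertex may then choose uniformly from its whole list, even when its neighbors hold almost all the colors. We repeat this step a bounded number of times. The uncolored set becomes sparse, while new unique colors keep replacing those that are lost. No decomposition into sparse and dense parts is needed.

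Recoloring conflicting vertices from the whole palette has been studied as a decentralized algorithm in~\cite{BLMMSTW20,CS19}, where the concern is the running time. The equalizing coins in our procedure are a standard device, see~\cite{MR02}. The greedy completion of a partial coloring, and the averaging over color classes in the proof of Theorem~\ref{answer}(ii), are used as in~\cite{LR24}.

Throughout, $q=\Delta+1$, logarithms are natural, and $L(y)$ is the list of $q$ colors at a vertex $y$. A {\em partial coloring} is a proper coloring of some of the vertices from their lists. For a partial coloring $\phi$ and a vertex $v$, the {\em multiplicity} of a color at $v$ is the number of neighbors of $v$ with that color. We write $U_\phi(v)$ for the number of unique colors of $v$, $z_\phi(v)$ for the number of uncolored neighbors of $v$, and $r_\phi(v)$ for the number of colored neighbors of $v$ minus the number of distinct colors on them. The binomial and Poisson distributions are denoted by $\Bin(n,s)$ and $\Po(\lambda)$, and $\TV$ is the total variation distance.

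\section{Structures on balanced partial colorings}

We use three standard probabilistic facts. For completeness, the appendix contains proofs of Lemmas~\ref{chernoff} and~\ref{poisson} in the form stated here.

\begin{lemma}[Local Lemma~\cite{EL75}]\label{lll}
Consider finitely many events, each of probability at most $s$ and each mutually independent of all but at most $D\ge1$ of the others. If $4sD\le1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[see~\cite{DR98}]\label{chernoff}
Consider finitely many independent trials, each of which outputs either one color from a finite set or nothing. Let $T_c$ be the set of trials that output $c$. Let $X=\sum_c f_c(T_c)$, where each $f_c$ is nondecreasing under inclusion and takes values in $[0,B]$. If $\E X\le\mu$ and $0<\gamma\le1$, then
\[
\Pb(|X-\E X|>\gamma\mu)\le2\exp\big(-\gamma^2\mu/(4B)\big).
\]
\end{lemma}

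\begin{lemma}[see~\cite{LC60}]\label{poisson}
$\TV(\Bin(n,s),\Po(\lambda))\le ns^2+|ns-\lambda|$.
\end{lemma}

For the rest of this section, fix a positive integer $R$, and let $G$ be a graph whose maximum degree $\Delta$ is sufficiently large in terms of $R$. Put
\[
p_i=\frac{3}{i+3},\qquad k=\lceil\log\Delta\rceil,\qquad \eta=\Delta^{-1/12}.
\]
A vertex $v$ is {\em big} if $d(v)\ge\Delta^{1/4}$, and {\em medium} if $160p_R^{-1}\log\Delta\le d(v)<\Delta^{1/4}$. A partial coloring $\phi$ is {\em $i$-balanced} if the following conditions hold at every vertex $v$.
\begin{itemize}
\item[(B1)] Every color has multiplicity at most $ik$ at $v$.
\item[(B2)] If $v$ is big, then $|z_\phi(v)-p_id(v)|\le\eta d(v)$.
\item[(B3)] If $v$ is medium, then $z_\phi(v)\le2p_id(v)$ and $r_\phi(v)\le20i$.
\end{itemize}
Since $p_0=1$, the empty coloring is $0$-balanced. The following observation explains why we may uncolor vertices freely.

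\medskip
{\bf Observation:} Every partial coloring $\phi$ extends to a proper coloring of $G$ from the lists in which each vertex $v$ has at least $U_\phi(v)-z_\phi(v)$ unique colors. Indeed, the lists have more than $\Delta$ colors, so we can extend $\phi$ greedily, and each newly colored neighbor of $v$ destroys at most one unique color of $v$.
\medskip

Let $0\le i<R$, let $\phi$ be $i$-balanced, and let $Z$ be its set of uncolored vertices. Write $p=p_i$ and $p'=p_{i+1}$. Then $p'=p/(1+p/3)$, and so
\begin{equation}\label{pp}
p-p^2/3\le p'\le p.
\end{equation}
We obtain a random partial coloring $\phi'$ from $\phi$ by three rules.

\begin{itemize}
\item[(R1)] Each $y\in Z$ {\em picks} a color $\psi(y)$ from $L(y)$, uniformly and independently. For $y\notin Z$, put $\psi(y)=\phi(y)$.

\item[(R2)] For each vertex $y$ and each $c\in L(y)$, let $\kappa(y,c)$ be the probability that no neighbor of $y$ picks $c$. Toss an independent coin that shows heads with probability $1-(1-p')/\kappa(y,c)$. The color $c$ is {\em blocked} at $y$ if this coin shows heads or some neighbor of $y$ picks $c$.

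\item[(R3)] If $\psi(y)$ is blocked at $y$, then $y$ is uncolored in $\phi'$. Otherwise $\phi'(y)=\psi(y)$.
\end{itemize}
Only vertices of $Z$ pick colors, but (R3) applies to all vertices, including those colored by $\phi$.

\begin{lemma}\label{basic}
The coins in (R2) are well defined and $\phi'$ is proper. Each $c\in L(y)$ is blocked at $y$ with probability exactly $p'$, independently of $\psi(y)$.
\end{lemma}

\begin{proof}
Every vertex $y$ has $z_\phi(y)\le(p+\eta)\Delta$. This follows from (B2) if $y$ is big, and from $\Delta^{1/4}\le\eta\Delta$ otherwise. Since $(1-1/q)^\Delta\ge1/e$, we get $\kappa(y,c)\ge e^{-p-\eta}$. By~\eqref{pp},
\[
e^{-p}>1-p+p^2/2-p^3/6\ge1-p+p^2/3\ge1-p'.
\]
Hence $\kappa(y,c)\ge1-p'$ for large $\Delta$, and the coins are well defined. The probability that $c$ is not blocked at $y$ is then $1-p'$, and this event does not involve the pick of $y$.

If adjacent vertices $y,y'$ satisfy $\psi(y)=\psi(y')$, then one of them, say $y'$, lies in $Z$. So $\psi(y)$ is blocked at $y$. Thus $\phi'$ is proper.
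\end{proof}

When a vertex $v$ is under discussion, we write $d=d(v)$. For a color $c$, let $a_c$ be the number of neighbors $y$ of $v$ with $\psi(y)=c$, and let $b_c$ be the number of these at which $c$ is blocked. The multiplicity of $c$ at $v$ under $\phi'$ is $a_c-b_c$. Regard each pick as a trial, and regard the coin for $(y,c)$ as a trial that outputs $c$ on heads and nothing otherwise. In the notation of Lemma~\ref{chernoff}, both $a_c$ and $b_c$ are nondecreasing functions of $T_c$.

\begin{lemma}\label{frugal}
For each vertex $v$, with probability at least $1-\Delta^{-10}$ we have $a_c\le(i+1)k$ for all $c$.
\end{lemma}

\begin{proof}
By (B1), the conclusion can fail only if $k$ neighbors of $v$ pick the same color. This has probability at most $\binom{\Delta}{k}q^{1-k}\le q/k!$, and $k!$ exceeds any fixed power of $\Delta$ when $\Delta$ is large.
\end{proof}

Call a function $g$ on pairs of nonnegative integers {\em Lipschitz} if $g(0,0)=0$ and $|g(a,b)-g(a',b')|\le|a-a'|+|b-b'|$ for all arguments. Examples are $g(a,b)=b$ and every $\{0,1\}$-valued function with $g(0,0)=0$.

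\begin{lemma}\label{conc}
Let $v$ be big, let $g$ be Lipschitz, and let $X=\sum_cg(a_c,b_c)$. Then $|X-\E X|\le\eta d$ with probability at least $1-2\Delta^{-10}$.
\end{lemma}

\begin{proof}
Put $M=Rk$, $\tilde a_c=\min\{a_c,M\}$ and $\tilde b_c=\min\{b_c,M\}$. Let
\[
X_1=\sum_c\big(g(\tilde a_c,\tilde b_c)+\tilde a_c+\tilde b_c\big),\qquad X_2=\sum_c\big(\tilde a_c+\tilde b_c\big).
\]
As $g$ is Lipschitz, in both sums the term for $c$ is a nondecreasing function of $T_c$ with values in $[0,4M]$. As $\sum_ca_c=d$ and $b_c\le a_c$, both sums are at most $4d$. Apply Lemma~\ref{chernoff} with $B=4M$, $\mu=4d$ and $\gamma=\eta/12$. Each of $X_1,X_2$ is within $\eta d/3$ of its mean, except with probability $2\exp(-\eta^2d/(576M))$. This is at most $\Delta^{-10}/2$, because $\eta^2d\ge\Delta^{1/12}$.

By Lemma~\ref{frugal}, $X=X_1-X_2$ except with probability $\Delta^{-10}$. Both sides have absolute value at most $2d$, so their means differ by at most $4d\Delta^{-10}\le\eta d/3$. The lemma follows.
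\end{proof}

The next lemma is the step that we iterate in both upper bounds.

\begin{lemma}\label{key}
For each big vertex $v$, let $A_v$ be an event that is determined by the restriction of $\phi'$ to $N(v)$ and has probability at least $1-\Delta^{-9}$. Then some outcome $\phi'$ is $(i+1)$-balanced and satisfies every $A_v$.
\end{lemma}

\begin{proof}
We first show that $\phi'$ satisfies (B1)--(B3), with $i+1$ in place of $i$, at any given vertex $v$ with probability at least $1-\Delta^{-9}$. Condition (B1) is covered by Lemma~\ref{frugal}. We have $z_{\phi'}(v)=\sum_cb_c$, and its mean is $p'd$ by Lemma~\ref{basic}. So (B2) is covered by Lemma~\ref{conc}.

Suppose that $v$ is medium. Reveal the picks in $N(v)$ one at a time. Each repeats a color of $\phi$ on $N(v)$ or an earlier pick with conditional probability at most $d/q$. So $20$ of them do so with probability at most $(d^2/q)^{20}\le\Delta^{-10}$. Otherwise
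\[
r_{\phi'}(v)\le\sum_c\max\{a_c-1,0\}\le r_\phi(v)+20\le20(i+1).
\]
Let $Y$ be the number of colors $c$ with $b_c\ge1$. Then $\E Y\le p'd$, and $p'd\ge160\log\Delta$. By Lemma~\ref{chernoff} with $B=1$, $\mu=p'd$ and $\gamma=1/2$, we have $Y\le\frac32p'd$ except with probability $2\Delta^{-10}$. When both bounds hold,
\[
z_{\phi'}(v)\le Y+\sum_c\max\{a_c-1,0\}\le\tfrac32p'd+20R\le2p'd.
\]
This gives (B3).

Now consider, for each $v$, the event that one of these conditions fails at $v$, or that $v$ is big and $A_v$ fails. It has probability at most $2\Delta^{-9}$. It is determined by the picks and coins within distance $2$ of $v$, so it is mutually independent of the events at vertices of distance more than $4$ from $v$. Lemma~\ref{lll} with $D=2\Delta^4$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{answer}}

We begin with part (i). Here all lists are $\{1,\ldots,q\}$. Given $\eps>0$, choose $R$ with $3p_R\le\eps/3$, choose a positive integer $J$ with $6R/J\le\eps/3$, and put $\zeta=1/(8J^3)$. Let $\Delta$ be large in terms of $R$ and $J$, and let $G$ have codegrees at most $\zeta\Delta$.

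For a big vertex $v$, put $\rho=d/q$. Let $\pi_\phi$ be the distribution of the multiplicity at $v$, under $\phi$, of a uniformly random color. Its mean is at most $1$, so it puts mass at most $1/J$ on values above $J$. We show that this distribution stays close to a Poisson distribution. In the next two lemmas, $\phi$, $\phi'$, $p$ and $p'$ are as in Section~2.

For an integer $j\ge0$, let $Q_j$ be the distribution obtained by sampling $Y$ from $\Po(p\rho)$ and then sampling from $\Bin(j+Y,1-p')$.

\begin{lemma}\label{onecolor}
Let $v$ be big, and let $c$ have multiplicity $j\le J$ at $v$ under $\phi$. Then the distribution of $a_c-b_c$ is within total variation distance $3/J$ of $Q_j$.
\end{lemma}

\begin{proof}
Let $S=\{y\in N(v):\psi(y)=c\}$. Then $|S|-j$ has distribution $\Bin(z_\phi(v),1/q)$. By Lemma~\ref{poisson} and (B2), this is within distance $1/q+\eta\le1/J$ of $\Po(p\rho)$. By Markov's inequality, $|S|>2J$ with probability at most $1/J$.

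Each vertex of $N(v)$ has at most $\zeta\Delta$ neighbors in $N(v)$, and every edge inside $S$ has an end in $Z$. So the expected number of edges inside $S$ is at most $j\zeta\Delta/q+d\zeta\Delta/q^2\le(J+1)\zeta$. This bounds the probability that $S$ is not independent.

Now fix the picks in $N(v)$, and suppose that $S$ is independent and $|S|\le2J$. For $y\in S$, let $P_y$ be the set of neighbors of $y$ that lie outside $N(v)$ and have no other neighbor in $S$. The sets $P_y$ are disjoint, and $|N(y)\setminus P_y|\le2J\zeta\Delta$. Say that $y$ is {\em marked} if the coin for $(y,c)$ shows heads or a vertex of $P_y$ picks $c$. These events do not involve the picks in $N(v)$. They are independent, and by Lemma~\ref{basic} each has probability between $p'-2J\zeta$ and $p'$. Hence the distribution of the number of unmarked vertices of $S$ is within distance $4J^2\zeta$ of $\Bin(|S|,1-p')$.

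Since $S$ is independent, no vertex of $N(v)$ that picks $c$ has a neighbor in $S$. Thus the number of unmarked vertices equals $a_c-b_c$, unless $c$ is picked by a vertex outside $N(v)$ with two neighbors in $S$. That has probability at most $\binom{2J}{2}\zeta\le2J^2\zeta$.

The errors add up to at most $2/J+(J+1)\zeta+6J^2\zeta\le2/J+8J^2\zeta=3/J$.
\end{proof}

\begin{lemma}\label{allcolors}
Let $v$ be big. With probability at least $1-\Delta^{-9}$,
\[
\TV\big(\pi_{\phi'},\Po((1-p')\rho)\big)\le\TV\big(\pi_{\phi},\Po((1-p)\rho)\big)+6/J.
\]
\end{lemma}

\begin{proof}
For a distribution $\pi$ on the nonnegative integers, write $\pi Q=\sum_j\pi(j)Q_j$. The map $\pi\mapsto\pi Q$ does not increase total variation distance. It sends $\Po((1-p)\rho)$ to $\Po((1-p')\rho)$, since adding an independent $\Po(p\rho)$ variable gives $\Po(\rho)$, which is then thinned by the factor $1-p'$. So it suffices to show that $\TV(\pi_{\phi'},\pi_\phi Q)\le6/J$ with the stated probability.

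Let $\bar\pi=\E\pi_{\phi'}$, which is the average over $c$ of the distribution of $a_c-b_c$. Lemma~\ref{onecolor} applies to all but at most $q/J$ colors. Hence $\TV(\bar\pi,\pi_\phi Q)\le4/J$.

Apply Lemma~\ref{conc} to the indicator of $a\ne b$, and to the indicator of $a-b=t$ for each $1\le t\le J$. With probability at least $1-2(J+1)\Delta^{-10}\ge1-\Delta^{-9}$, we get $|\pi_{\phi'}(t)-\bar\pi(t)|\le\eta$ for all $0\le t\le J$. Both distributions put mass at most $1/J$ above $J$. So in this case $\TV(\pi_{\phi'},\bar\pi)\le\frac12((J+1)\eta+2/J)\le2/J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{answer}(i)]
Start from the empty coloring, for which $\pi_\phi=\Po(0)$ at every big vertex. Apply Lemma~\ref{key} $R$ times, with the events of Lemma~\ref{allcolors} as the events $A_v$. We obtain an $R$-balanced partial coloring $\phi$ with $\TV(\pi_\phi,\Po((1-p_R)\rho))\le6R/J$ at every big vertex $v$. Therefore
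\[
U_\phi(v)=q\,\pi_\phi(1)\ge q\big(\rho e^{-\rho}-p_R-6R/J\big),
\]
and $z_\phi(v)\le2p_Rq$ by (B2). Complete $\phi$ by the Observation. The degree of a big vertex then exceeds its number of unique colors by at most
\[
q\big(\rho(1-e^{-\rho})+3p_R+6R/J\big)\le q(1-1/e+2\eps/3)\le(1-1/e+\eps)\Delta.
\]
Every other vertex has degree less than $\Delta^{1/4}$, so it satisfies the same bound.
\end{proof}

We turn to part (ii). The obstruction is that a color class meets at most one side of a complete bipartite graph.

Put $\theta=10^{-5}$, and let $m$ be a large multiple of $3$ that does not depend on $\Delta$. Let $n=\big(2\binom{m}{m/3}\big)^3$ and $b=\lfloor(\Delta-n)/m\rfloor$. Take three disjoint copies $H_1,H_2,H_3$ of $K_{mb,mb}$, and split each of the six sides into $m$ {\em blocks} of size $b$. There are $n$ ways to choose, for every $j\in\{1,2,3\}$, one side of $H_j$ and $m/3$ blocks of that side. For each of them, add a {\em test vertex} adjacent to all vertices of the $m$ chosen blocks. Finally add a disjoint star $K_{1,\Delta}$, and call the resulting graph $G$.

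Each test vertex has degree $mb\ge\Delta-n-m$, and each vertex of $H_j$ has degree at most $mb+n\le\Delta$. So $G$ has maximum degree $\Delta$. It is triangle-free, because the neighborhood of each test vertex is independent.

\begin{lemma}\label{test}
Let $I$ be an independent set of $G$, and let $w$ be a uniformly random test vertex. Then $\Pb(|N(w)\cap I|=1)\le(1+\theta)^3\cdot\frac{115}{324}$.
\end{lemma}

\begin{proof}
Suppose that $I$ meets $k_j$ blocks of $H_j$. All these blocks lie on one side. Let $X_j$ be the number of them that are chosen for $w$. The variables $X_1,X_2,X_3$ are independent, and $|N(w)\cap I|=1$ implies $X_1+X_2+X_3=1$.

Let $h_t(\ell)$ be the probability that a random $(m/3)$-subset of an $m$-set contains exactly $t$ of $\ell$ given elements. Then
\[
\Pb(X_j=0)=\tfrac12+\tfrac12h_0(k_j),\qquad \Pb(X_j=1)=\tfrac12h_1(k_j).
\]
For each $\ell\le6$, as $m\to\infty$ we have $h_0(\ell)\to(2/3)^\ell$ and $h_1(\ell)\to\frac{\ell}{3}(2/3)^{\ell-1}$. Both limits are at most $4/9$ when $2\le\ell\le6$. For every $\ell>6$ we have $h_0(\ell)+h_1(\ell)\le h_0(6)+h_1(6)$, and the right side tends to $256/729<4/9$. So, as $m$ is large, $\Pb(X_j=0)\le(1+\theta)s_j$ and $\Pb(X_j=1)\le(1+\theta)t_j$, where
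\[
(s_j,t_j)=\begin{cases}
(1,\ 0)&\text{if }k_j=0,\\
(5/6,\ 1/6)&\text{if }k_j=1,\\
(13/18,\ 2/9)&\text{if }k_j\ge2.
\end{cases}
\]
It follows that $\Pb(X_1+X_2+X_3=1)\le(1+\theta)^3P$, where $P=t_1s_2s_3+s_1t_2s_3+s_1s_2t_3$. The table lists $P$ for all ten multisets of values $\min\{k_j,2\}$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccc}
 &000&001&002&011&012&022&111&112&122&222\\ \hline
P&0&\frac16&\frac29&\frac5{18}&\frac{11}{36}&\frac{26}{81}&\frac{25}{72}&\frac{115}{324}&\frac{689}{1944}&\frac{169}{486}
\end{array}
\]
The largest entry is $\frac{115}{324}=\frac{690}{1944}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{answer}(ii)]
Take any proper $(\Delta+1)$-coloring of $G$, and apply Lemma~\ref{test} to each color class. Since $(1+\theta)^3\cdot\frac{115}{324}<0.35495$, some test vertex has fewer than $0.35495(\Delta+1)$ unique colors. Its degree is at least $\Delta-n-m$, where $n$ and $m$ are constants. For large $\Delta$, its degree therefore exceeds its number of unique colors by more than $0.645\Delta$.
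\end{proof}

\section{Proof of Theorem~\ref{main}}

We now allow arbitrary codegrees and arbitrary lists. The multiplicities need no longer be close to Poisson, so we follow only the number of unique colors. The point is that a vertex with few unique colors sees few distinct colors. A color picked from a whole list is then likely to be new to it.

Given $\eps>0$, choose $R$ with $11p_R\le\eps$, and assume for now that $\Delta$ is large in terms of $R$. For a big vertex $v$, put
\[
\rho=\frac{d}{q},\qquad \alpha=\frac{2-\rho}{2+3\rho}.
\]
Then $0<\alpha\le1$ and
\begin{equation}\label{fixed}
1-\rho(1+\alpha)/2=(1+\rho)\alpha.
\end{equation}
As before, $\phi$, $\phi'$, $p$ and $p'$ are as in Section~2.

\begin{lemma}\label{unique}
Let $v$ be big, and suppose that $U_\phi(v)\ge(\alpha-9p)d$. Then $U_{\phi'}(v)\ge(\alpha-9p')d$ with probability at least $1-\Delta^{-9}$.
\end{lemma}

\begin{proof}
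The conclusion is trivial if $p'\ge1/9$. So we may assume that $p\le\frac43p'<\frac12$. Write $U_\phi(v)=ud$. Let $W$ be the number of colors $c$ with $(a_c,b_c)=(1,0)$. Each such color is a unique color of $v$ under $\phi'$.

Call a neighbor $y$ of $v$ a {\em candidate} in either of the following cases:
\begin{itemize}
\item $y\notin Z$, and $\phi(y)$ is a unique color of $v$ under $\phi$;
\item $y\in Z$, and $y$ picks a color that $\phi$ does not use on $N(v)$.
\end{itemize}
The coloring $\phi$ uses at most $ud+(d-ud)/2=(1+u)d/2$ colors on $N(v)$. So each $y\in N(v)\cap Z$ is a candidate with probability at least $1-\rho(1+u)/2$. By (B2), the expected number of candidates is at least $(F(u)-\eta)d$, where
\[
F(u)=u+p\big(1-\rho(1+u)/2\big).
\]

Fix $y\in N(v)$, and condition on a value $c$ of $\psi(y)$ that makes $y$ a candidate. Then $(a_c,b_c)=(1,0)$ unless $c$ is blocked at $y$ or another neighbor of $v$ picks $c$. The first event has probability $p'\le p$ by Lemma~\ref{basic}. The second has probability at most $z_\phi(v)/q\le p\rho+\eta$. A color with $a_c=1$ belongs to at most one candidate, and there are at most $d$ candidates. Hence
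\[
\E W\ge\big((1-(1+\rho)p)F(u)-2\eta\big)d.
\]

The function $F$ is affine with slope in $[0,1]$, and $F(\alpha)=\alpha(1+(1+\rho)p)$ by~\eqref{fixed}. Thus $F(u)\ge\alpha(1+(1+\rho)p)-9p$. Since $1-(1+\rho)p\ge0$, we get
\begin{align*}
(1-(1+\rho)p)F(u)&\ge\alpha\big(1-(1+\rho)^2p^2\big)-9p\big(1-(1+\rho)p\big)\\
&\ge\alpha-4p^2-9p+9p^2\\
&\ge\alpha-9p'+2p^2,
\end{align*}
where the last step uses~\eqref{pp}. By Lemma~\ref{conc}, with probability at least $1-2\Delta^{-10}$,
\[
W\ge\E W-\eta d\ge(\alpha-9p'+2p^2-3\eta)d.
\]
As $p\ge p_R$ and $\Delta$ is large, we have $3\eta\le2p^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The empty coloring satisfies the hypothesis of Lemma~\ref{unique} at every big vertex. Apply Lemma~\ref{key} $R$ times, with the events of Lemma~\ref{unique} as the events $A_v$. We obtain an $R$-balanced partial coloring $\phi$ with $U_\phi(v)\ge(\alpha-9p_R)d$ at every big vertex $v$. Complete $\phi$ by the Observation.

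If $v$ is big, then $z_\phi(v)\le2p_Rd$ by (B2). So $v$ ends with at least $(\alpha-11p_R)d\ge(\alpha-\eps)d$ unique colors. Since $\rho\le d/\Delta$, we have $\alpha\ge\frac{2\Delta-d}{2\Delta+3d}$, as required.

If $v$ is medium, then at most $2r_\phi(v)$ of its neighbors have a repeated color under $\phi$. So $U_\phi(v)\ge d-z_\phi(v)-2r_\phi(v)$. By (B3), the final number of unique colors of $v$ is at least
\[
d-2z_\phi(v)-2r_\phi(v)\ge(1-4p_R)d-40R\ge(1-5p_R)d\ge(1-\eps)d.
\]

This proves the theorem with $C=160/p_R$ for all $\Delta\ge\Delta_0$, where $\Delta_0$ depends only on $\eps$. Finally, increase $C$ so that $C\log2>\Delta_0$. If $2\le\Delta<\Delta_0$, then no vertex has degree at least $C\log\Delta$, and any greedy coloring suffices.
\end{proof}

\section{Appendix}

The two arguments below are well known. The first is a form of the negative dependence of balls in bins, see~\cite{DR98}.

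\begin{proof}[Proof of Lemma~\ref{chernoff}]
By scaling, we may assume that $B=1$. Fix $\lambda$ with $|\lambda|\le1$, and put $F_c=e^{\lambda f_c}$. These functions are positive, and they are either all nondecreasing or all nonincreasing. We claim that
\begin{equation}\label{product}
\E\prod_cF_c(T_c)\le\prod_c\E F_c(T_c).
\end{equation}

Take a trial that outputs each color $c$ with probability $s_c$. Replace it by a trial that joins each set $T_c$ with probability $s_c$, independently for different colors. Condition on all other trials. Let $x_c$ be the value of $F_c$ when this trial is not in $T_c$, and let $x_c(1+y_c)$ be its value when it is. The numbers $y_c$ are greater than $-1$, and they are either all nonnegative or all nonpositive. The replacement changes the conditional expectation of the product from
\[
\Big(\prod_cx_c\Big)\Big(1+\sum_cs_cy_c\Big)\quad\text{to}\quad\Big(\prod_cx_c\Big)\prod_c(1+s_cy_c),
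\]
and the second expression is at least the first. Replace the trials one at a time. At the end, the sets $T_c$ are independent and each has its original distribution. This proves~\eqref{product}.

By convexity, $\E F_c(T_c)\le1+(e^\lambda-1)\E f_c(T_c)$. So~\eqref{product} gives
\[
\E e^{\lambda(X-\E X)}\le\exp\big((e^\lambda-1-\lambda)\E X\big)\le e^{\lambda^2\mu}.
\]
Markov's inequality with $\lambda=\pm\gamma/2$ bounds each tail by $e^{-\gamma^2\mu/4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{poisson}]
We have $\TV(\Bin(1,s),\Po(s))=s(1-e^{-s})\le s^2$. Adding $n$ independent copies gives $\TV(\Bin(n,s),\Po(ns))\le ns^2$. For $\lambda_1\le\lambda_2$, a $\Po(\lambda_2)$ variable is the sum of a $\Po(\lambda_1)$ variable and an independent $\Po(\lambda_2-\lambda_1)$ variable. The latter is nonzero with probability at most $\lambda_2-\lambda_1$. Hence $\TV(\Po(ns),\Po(\lambda))\le|ns-\lambda|$.
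\end{proof}

\end{document}
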